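\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\q}{\lie{q}}
\newcommand{\ab}{\lie{a}}
\newcommand{\n}{\lie{n}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Calibrated $\Gtwo$ nilmanifolds and abelian ideals}
\author{Claude}
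\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Conti and Fern\'andez that exactly
twelve nilpotent Lie algebras carry a calibrated $\Gtwo$-structure. The proof
uses neither the classification of nilpotent Lie algebras of dimension six or
seven nor machine computation. We restrict the $3$-form to an abelian ideal of
dimension four. Seven of the algebras then come from one linear equation over
the quaternions, and the other five from a $3\times3$ matrix $M$ with
$\tr M=\tr M^2=0$.
\end{abstract}

\vskip5pt{\small\textbf{MSC classification}: Primary 53C38; Secondary 53C15, 17B30}
\vskip4pt{\small\textbf{Key words}: closed $\Gtwo$ forms, nilpotent Lie algebras,
abelian ideals}\vskip10pt

\section{Introduction}
A $\Gtwo$-structure on a $7$-manifold is described by a $3$-form $\varphi$, and
it is called \emph{calibrated} when $d\varphi=0$. This is one of the two
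equations that force the holonomy to lie in $\Gtwo$, and it is the one solved
first in Joyce's construction of compact examples~\cite{Joyce}. Nilpotent Lie
groups give explicit solutions. A closed $\Gtwo$ form on a nilpotent Lie algebra
with rational structure constants descends to a compact
nilmanifold~\cite{Malcev}, and Fern\'andez~\cite{Fernandez} found in this way the
first compact calibrated example whose form is not parallel.

Conti and Fern\'andez~\cite{CF} determined the nilpotent Lie algebras on which
such a form exists. With the usual shorthand, where an entry $13+24$ in the sixth
place means $dE^6=E^1\wedge E^3+E^2\wedge E^4$, they are
\begin{equation}\label{list}
\begin{aligned}
\n_1&=(0,0,0,0,0,0,0),\\
\n_2&=(0,0,0,0,12,13,0),\\
\n_3&=(0,0,0,12,13,23,0),\\
\n_4&=(0,0,12,0,0,13+24,15),\\
\n_5&=(0,0,12,0,0,13,14+25),\\
\n_6&=(0,0,0,12,13,14,15),\\
\n_7&=(0,0,0,12,13,14+23,15),\\
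\n_8&=(0,0,12,13,23,15+24,16+34),\\
\n_9&=(0,0,12,13,23,15+24,16+25+34),\\
\n_{10}&=(0,0,12,0,13+24,14,15+23+34+46),\\
\n_{11}&=(0,0,12,0,13,23+24,15+16+25-3\cdot26+34),\\
\n_{12}&=(0,0,0,12,23,-13,-2\cdot16+2\cdot25+2\cdot26-2\cdot34).
\end{aligned}
\end{equation}
Their proof starts from the classification of $7$-dimensional nilpotent Lie
algebras, whose indecomposable part is due to Gong~\cite{Gong}. It tests two
obstructions on $175$ algebras and nine one-parameter families, in many cases by
computing all closed $3$-forms. The list has since been used as an input to work
on solitons~\cite{FFM,Nicolini} and on central extensions~\cite{FRS}, and we know
of no other proof of it. Arguments that avoid Gong's list are available for
related problems: calibrated structures on almost abelian Lie
algebras~\cite{Freibert}, and purely coclosed structures in the $2$-step
case~\cite{dBMR}.

\smallskip
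Here we derive~\eqref{list} from the equation $d\varphi=0$
(Theorem~\ref{thm:main}). Apart from linear algebra, we use Engel's theorem and
two classical transitivity properties of the group $\Gtwo$.

The starting point is that a $7$-dimensional nilpotent Lie algebra $\g$ has an
abelian ideal $\ab$ of dimension four. For a suitable choice of $\ab$ there are
two possibilities. If $\varphi$ vanishes on $\ab$, then $\g$ is described by a
nilpotent complex $2\times2$ matrix and three quaternions satisfying a linear
relation; this yields $\n_1,\dots,\n_7$. Otherwise $\g$ is described by a product
on the $3$-dimensional quotient $\g/\ab$ and an endomorphism $M$ of it with
$\tr M=\tr M^2=0$. Such an $M$ has very few invariant subspaces unless it is
nilpotent, and this leaves only $\n_8,\dots,\n_{12}$. In both cases the equations
that restrict $\g$ also produce the calibrated forms.

Several ingredients are borrowed. The splitting of $d\varphi$ along
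coassociative directions is familiar from coassociative
fibrations~\cite{Donaldson}. The symplectic quotient by a central vector is used
in~\cite{CF,FRS}, following~\cite{AS}. The correspondence between Lagrangian
ideals and flat torsion-free connections, which underlies our product, is
developed in~\cite{BC}. The first step of Lemma~\ref{lem:heisenberg} is a known
property of affine structures on the Heisenberg group (compare~\cite{FG}). We
prove what we need of each.

\section{Calibrated $\Gtwo$-structures and abelian ideals}
Throughout, $\g$ is a real nilpotent Lie algebra of dimension seven and
$\g'=[\g,\g]$. We abbreviate $e^1\wedge e^2$ to $e^{12}$, and use lower indices
for the dual basis. A \emph{$\Gtwo$ form} on $\g$ is a $3$-form that in some basis
of $\g^*$ reads
\begin{equation}\label{phi4}
\begin{gathered}
\varphi=-e^{123}+e^1\wedge\omega_1+e^2\wedge\omega_2+e^3\wedge\omega_3,\\
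\omega_1=f^{12}+f^{34},\qquad \omega_2=f^{13}-f^{24},\qquad \omega_3=f^{14}+f^{23}.
\end{gathered}
\end{equation}
Equivalently, after renaming the basis and changing one sign,
\begin{equation}\label{phi6}
\varphi=x\wedge\sum_{j=1}^3 f^j\wedge e^j
+\re\bigl((f^1+ie^1)\wedge(f^2+ie^2)\wedge(f^3+ie^3)\bigr).
\end{equation}
The stabilizer of $\varphi$ is $\Gtwo$, and it preserves the metric for which
these bases are orthonormal. A $4$-plane is \emph{coassociative} if $\varphi$
restricts to zero on it. We use the following facts
(see~\cite[\S IV.1]{HL} and~\cite[\S2]{Bryant}).
\begin{itemize}
\item[(F1)] $\Gtwo$ is transitive on ordered pairs of orthonormal vectors.
\item[(F2)] $\Gtwo$ is transitive on coassociative $4$-planes. The stabilizer of
such a plane acts on it as $\mathrm{SO}(4)$, and on its orthogonal complement as
$\mathrm{SO}(3)$.
\end{itemize}
The form $\varphi$ is \emph{calibrated} if it is closed, where
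\[
d\varphi(v_0,v_1,v_2,v_3)=\sum_{i<j}(-1)^{i+j}
\varphi([v_i,v_j],\dots,\widehat{v_i},\dots,\widehat{v_j},\dots).
\]
Changing the sign of all basis vectors reverses the structure constants. So, when
identifying an algebra in~\eqref{list}, we may read $13+24$ in the sixth place as
$[E_1,E_3]=[E_2,E_4]=E_6$.

\begin{lemma}\label{lem:ideals}
Let $\ab$ be an abelian ideal of $\g$.
\begin{itemize}
\item[(a)] If $\ab$ is maximal among abelian ideals, then it is its own
centralizer and $\dim\ab\geq4$.
\item[(b)] A $3$-form $\varphi$ satisfies $d\varphi(\g,\ab,\ab,\ab)=0$ if and only
if $\varphi|_\ab$ is $\ad(\g)$-invariant.
\end{itemize}
\end{lemma}
\begin{proof}
The centralizer of $\ab$ is an ideal. If it is larger than $\ab$, it contains a
vector $v\notin\ab$ with $[\g,v]\subset\ab$, and then $\ab+\R v$ is a larger
abelian ideal. So for maximal $\ab$, of dimension $m$, the quotient $\g/\ab$
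embeds in the strictly triangular $m\times m$ matrices. Hence
$7-m\leq m(m-1)/2$, that is, $m\geq4$. Part (b) is immediate from the formula for
$d\varphi$.
\end{proof}

When $\dim\ab=4$, we write $\q=\g/\ab$ and denote by $\rho$ the representation of
$\q$ on $\ab$. The algebra $\q$ is abelian or Heisenberg. In either case all its
$2$-forms are closed and all its $2$-dimensional subalgebras are abelian.

\section{Coassociative case}
In this section $\varphi$ is a calibrated $\Gtwo$ form on $\g$. We first determine
how $\g$ can act on a coassociative abelian ideal.

\begin{lemma}\label{lem:coass}
If $\ab$ is a coassociative abelian ideal, one of the following holds:
\begin{itemize}
\item[(i)] $\g'\subset\ab$ and $\dim\rho(\q)\leq1$;
\item[(ii)] $\rho$ is injective, $\g'\not\subset\ab$, and $\g'$ lies in some other
abelian ideal of dimension four.
\end{itemize}
\end{lemma}
\begin{proof}
By Engel's theorem and (F2), we can write $\varphi$ as in~\eqref{phi4}, with
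$\ab=\Span{f_1,\dots,f_4}$ and $\rho$ strictly triangular. Thus, modulo
$\Lambda^2\q^*$,
\[
df^1\equiv0,\quad df^2\equiv\alpha\wedge f^1,\quad
df^3\equiv\delta\wedge f^1+\beta\wedge f^2,\quad
df^4\equiv\kappa\wedge f^1+\epsilon\wedge f^2+\gamma\wedge f^3,
\]
where the six Greek letters are elements of $\q^*=\Span{e^1,e^2,e^3}$ spanning a
space of dimension $\dim\rho(\q)$. From $d^2f^3=d^2f^4=0$ we get
\begin{equation}\label{jac}
d\delta=\beta\wedge\alpha,\qquad d\epsilon=\gamma\wedge\beta,\qquad
d\kappa=\epsilon\wedge\alpha+\gamma\wedge\delta.
\end{equation}
Modulo terms with two factors in $\q^*$,
\begin{align*}
d\omega_1&\equiv\delta\wedge f^{14}+\beta\wedge f^{24}-\kappa\wedge f^{13}-\epsilon\wedge f^{23},\\
d\omega_2&\equiv(\beta+\kappa)\wedge f^{12}-\alpha\wedge f^{14}-\gamma\wedge f^{23},\\
d\omega_3&\equiv(\epsilon-\delta)\wedge f^{12}+(\alpha+\gamma)\wedge f^{13}.
\end{align*}
So the coefficients of $f^{34},f^{24},f^{14}$ in $d\varphi=0$ give
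\[
de^1=0,\qquad de^2=\beta\wedge e^1,\qquad de^3=e^1\wedge\delta-e^2\wedge\alpha,
\]
and those of $f^{13},f^{23},f^{12}$ then give
\begin{equation}\label{lin}
\begin{gathered}
e^1\wedge(\kappa-\beta)=e^3\wedge(\alpha+\gamma),\qquad
e^1\wedge(\delta+\epsilon)=e^2\wedge(\alpha-\gamma),\\
e^2\wedge(\beta+\kappa)=e^3\wedge(\delta-\epsilon).
\end{gathered}
\end{equation}
Write $\alpha=\sum\alpha_ie^i$, and so on, and put $\lambda=\alpha_1+\gamma_1$.
The subalgebra $\ker e^1$ of $\q$ is abelian, so $\alpha_3=-de^3(e_2,e_3)=0$.
The linear system~\eqref{lin} now says that
\begin{gather*}
\alpha+\gamma=\lambda e^1,\qquad
\kappa=-\beta_1e^1+\beta_2e^2+(\beta_3-\lambda)e^3,\\
\delta_2=\gamma_1-\beta_3,\qquad
\delta-\epsilon=(\lambda-2\beta_3)e^2+2\delta_3e^3.
\end{gather*}
By~\eqref{jac}, $d(\delta-\epsilon)=\beta\wedge(\alpha+\gamma)=\lambda\,de^2$, that
is, $\delta_3\,de^3=\beta_3\,de^2$. The coefficient of $e^{13}$ in this equation
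is $\delta_3^2=-\beta_3^2$, so $\beta_3=\delta_3=0$. The trace of $\ad e_1$ on $\q$
is $\beta_2-\delta_3$, so $\beta_2=0$ as well. We are left with $de^1=de^2=0$,
$de^3=\lambda e^{12}$, and
\begin{align*}
\alpha&=\alpha_1e^1+\alpha_2e^2,&\delta&=\delta_1e^1+\gamma_1e^2,&\beta&=\beta_1e^1,\\
\gamma&=\gamma_1e^1-\alpha_2e^2,&\epsilon&=\delta_1e^1-\alpha_1e^2,&\kappa&=-\beta-\lambda e^3.
\end{align*}
The first and last equations of~\eqref{jac} become
\begin{equation}\label{quad}
\beta_1\alpha_2=0,\qquad \lambda^2+\alpha_1^2+\gamma_1^2=-2\alpha_2\delta_1,
\end{equation}
and therefore
$\alpha\wedge\delta=(\alpha_1\gamma_1-\alpha_2\delta_1)e^{12}=\lambda^2e^{12}$.

Suppose $\lambda=0$. Then $\q$ is abelian, $\gamma=-\alpha$, $\epsilon=\delta$,
$\kappa=-\beta$ and $\alpha\wedge\delta=0$. If $\beta=0$, this gives (i). If
$\beta\neq0$, then~\eqref{quad} gives $\alpha_2=\alpha_1=\gamma_1=0$, so all six
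forms are multiples of $e^1$, and (i) holds again.

Suppose $\lambda\neq0$. Then $\q$ is not abelian, and $\rho$ is injective because
$\alpha,\delta,\kappa$ are independent. By~\eqref{quad}, $\alpha_2\neq0$ and so
$\beta=0$. The components of $d^2f^2=d^2f^3=0$ in $\Lambda^3\q^*$ are
$\alpha\wedge df^1=\delta\wedge df^1=0$. Hence $df^1=c\,de^3$ for some $c\in\R$.
The closed forms $e^1,e^2,f^1-ce^3$ vanish on $\g'$, so
\[
\g'\subset\Span{e_3+cf_1,f_2,f_3,f_4}.
\]
This space is an ideal because it contains $\g'$. It is abelian because only
$\kappa$ involves $e^3$, so that $\rho(e_3)$ kills $f_2,f_3,f_4$. This is (ii).
\end{proof}

\begin{lemma}\label{lem:five}
If $\g$ has an abelian ideal of dimension at least five, then it has a
coassociative abelian ideal of type (i).
\end{lemma}
\begin{proof}
By nilpotency there is an abelian ideal $\lie b$ of dimension exactly five. By
(F1) we may assume that $\lie b=\ker e^1\cap\ker e^2$ in~\eqref{phi4}. Then
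$\varphi|_{\lie b}=e^3\wedge\omega_3$, and this form is invariant by
Lemma~\ref{lem:ideals}. The multiples of $e^3$ are the only $1$-forms on $\lie b$
whose wedge product with it is zero, so $\ab=\lie b\cap\ker e^3$ is invariant too.
Thus $\ab$ is a coassociative abelian ideal. Since $e_3$ centralizes it, (ii)
cannot hold.
\end{proof}

\begin{theorem}\label{thm:seven}
The nilpotent Lie algebras admitting a calibrated $\Gtwo$ form with a
coassociative abelian ideal of type (i) are $\n_1,\dots,\n_7$.
\end{theorem}
\begin{proof}
By (F2) we may assume that $e_2$ and $e_3$ centralize
$\ab=\Span{f_1,\dots,f_4}$. The bracket is then given by a nilpotent endomorphism
$A=\rho(e_1)$ of $\ab$ and by three vectors of $\ab$,
\[
c_1=[e_2,e_3],\qquad c_2=[e_3,e_1],\qquad c_3=[e_1,e_2].
\]
The Jacobi identity is $Ac_1=0$. The form~\eqref{phi4} is closed if and only if $A$
annihilates $\omega_2$ and $\omega_3$, and $\sum c_i\hook\omega_i=0$.

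Identify $f_1,\dots,f_4$ with the quaternions $1,\qi,\qj,\qk$. Then
$\omega_1,\omega_2,\omega_3$ correspond, through the metric, to left multiplication
by $\qi,\qj,\qk$. Moreover $\omega_2+i\omega_3=(f^1+if^2)\wedge(f^3+if^4)$ is a
complex volume form on $\ab=\C\oplus\C\qj$. So the conditions are
\begin{equation}\label{quat}
A\in\lie{sl}(2,\C)\text{ is nilpotent},\qquad Ac_1=0,\qquad
\qi c_1+\qj c_2+\qk c_3=0.
\end{equation}
Since the quaternions have no zero divisors, the $c_i$ cannot span a space of
dimension exactly one.

If $A=0$, the bracket is a map $\Lambda^2\q\to\ab$ of rank $0$, $2$ or $3$. Every
element of $\Lambda^2\q$ is decomposable, so $\g$ is $\n_1$, $\n_2$ or $\n_3$
respectively.

If $A\neq0$, then $K=\ker A=\operatorname{im}A$ is a complex line containing
$c_1$. Both $\qj$ and $\qk$ interchange $K$ and $K^\perp$. Denoting by $\bar c_i$
the component of $c_i$ in $K^\perp$, we obtain
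\begin{equation}\label{quat2}
\qi c_1+\qj\bar c_2+\qk\bar c_3=0.
\end{equation}
From now on we use bases that need not be orthonormal. Changing the basis of
$\Span{e_2,e_3}$ rescales $c_1$. Adding vectors of $\ab$ to $e_2,e_3$ fixes $c_1$
and changes $c_2,c_3$ by arbitrary elements of $K$. Let
$r=\dim\Span{\bar c_2,\bar c_3}$.

\emph{Case $r=0$.} Then $c_1=0$ by~\eqref{quat2}, and we can arrange
$c_2=c_3=0$. Since $A$ has real rank two and $A^2=0$, we get $\n_2$.

\emph{Case $r=1$.} Then $c_1\neq0$ by~\eqref{quat2}, and we can arrange
$[e_1,e_3]=0$ and $v=[e_1,e_2]\notin K$. If $c_1$ is a multiple of $Av$, rescale
$e_3$ so that $c_1=Av$, and choose $v'\in\ab$ with $Av'$ independent of $Av$. The
basis $(e_1,e_2,v,e_3,v',Av,Av')$ gives $\n_4$. Otherwise choose $v'$ with
$Av'=c_1$; the basis $(e_1,e_2,v,v',e_3,Av,Av')$ gives $\n_5$.

\emph{Case $r=2$.} Put $v=[e_1,e_2]$ and $v'=[e_1,e_3]$, so that
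$(e_1,e_2,e_3,v,v',Av,Av')$ is a basis. If $c_1=0$, it gives $\n_6$. Otherwise a
unimodular change of $e_2,e_3$ makes $c_1=Av$, and it gives $\n_7$.

Conversely, put $A_0(z_1+z_2\qj)=z_2$ for $z_1,z_2\in\C$. The following solutions
of~\eqref{quat} realize the seven algebras:
\[
\begin{array}{c|ccccccc}
 &\n_1&\n_2&\n_3&\n_4&\n_5&\n_6&\n_7\\ \hline
A&0&A_0&0&A_0&A_0&A_0&A_0\\
c_1&0&0&\qi&1&1-\qi&0&-2\qi\\
c_2&0&0&\qj&0&0&\qj&\qj\\
c_3&0&0&-2\qk&\qj&\qj+\qk&-\qk&\qk
\end{array}\qedhere
\]
\end{proof}

\section{Non-coassociative case}
Let $\q$ be a $3$-dimensional nilpotent Lie algebra with a volume form $\vol$. Let
$L$ be a representation of $\q$ on itself by nilpotent endomorphisms, written
$L_uv=u\cdot v$, and let $M$ be an endomorphism of $\q$. We call $(L,M)$ an
\emph{admissible pair} if
\begin{equation}\label{adm}
[u,v]_\q=u\cdot v-v\cdot u,\qquad M[u,v]_\q=u\cdot Mv-v\cdot Mu,\qquad
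\tr M=\tr M^2=0.
\end{equation}
The last condition says that the characteristic polynomial of $M$ is
$T^3-\det M$. Given $b\in\Lambda^2\q^*$, let $\g(L,M,b)$ be the space
$\q\oplus\q^*\oplus\R X$, with $\ab=\q^*\oplus\R X$ abelian, $X$ central, and
\begin{equation}\label{br}
\begin{aligned}
{}[u,v]&=[u,v]_\q+C(u,v)+b(u,v)X,\\
[u,w]&=-w\circ L_u+w(Mu)X,
\end{aligned}
\qquad u,v\in\q,\ w\in\q^*,
\end{equation}
where $C(u,v)=\vol(u,v,M\,\cdot\,)\in\q^*$. Rescaling the summands $\q^*$ and
$\R X$ multiplies $\vol$ and $M$ by arbitrary nonzero constants, and rescales $b$.
We shall use this freedom to normalize $\vol$ and $M$.

\begin{proposition}\label{prop:model}
If a calibrated $\Gtwo$ form on $\g$ does not vanish on a $4$-dimensional abelian
ideal $\ab$, then $\g\cong\g(L,M,b)$ for an admissible pair, with $\ab$
corresponding to $\q^*\oplus\R X$. Conversely, for every admissible pair,
$\g(L,M,b)$ is a nilpotent Lie algebra, and it has a calibrated $\Gtwo$ form for
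some $b$.
\end{proposition}
\begin{proof}
The nonzero $3$-form $\varphi|_\ab$ has a one-dimensional kernel. This kernel is
invariant by Lemma~\ref{lem:ideals}, so it is spanned by a central unit vector
$X$. By (F1), $\varphi$ has the form~\eqref{phi6} with $x$ dual to $X$. The
subspace $\ab\cap X^\perp$ is Lagrangian for $\omega=X\hook\varphi$. After a
unitary change of basis of $X^\perp\cong\C^3$ it is spanned by $f_1,f_2,f_3$, and
the complex volume form in~\eqref{phi6} acquires a factor $e^{-i\vartheta}$. Here
$\cos\vartheta\neq0$, as $\varphi|_\ab=\cos\vartheta\,f^{123}$. Taking
$f^j+\tan\vartheta\,e^j$ as the new $f^j$ preserves $\omega$ and removes the terms
$e^i\wedge f^{jk}$. After rescaling the $f^j$ and, inversely, the $e^j$,
\begin{equation}\label{phired}
\varphi=x\wedge\sum f^j\wedge e^j+f^{123}+\chi,\qquad
\chi\in\Span{f^i\wedge e^{jk},\ e^{123}}.
\end{equation}
Identify $\q$ with $\Span{e_j}$ and $\q^*$ with $\Span{f_j}$, so that
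$\varphi(X,w,u)=w(u)$, and put $\vol=e^{123}$. The bracket of $\g$ has the
shape~\eqref{br} for some $L,M,C,b$, with each $L_u$ nilpotent.

For a bracket of this shape and any form~\eqref{phired}, we now write out the
equation $d\varphi=0$ and the Jacobi identity; this will prove both statements.
Since $\tr L_u=0$, the form $\varphi|_\ab=f^{123}$ is invariant, so $d\varphi$
vanishes when three arguments lie in $\ab$. For $u,v\in\q$ and $w,w'\in\q^*$,
\begin{align*}
d\varphi(X,u,v,w)&=w(u\cdot v-v\cdot u-[u,v]_\q),\\
d\varphi(X,e_1,e_2,e_3)&=\textstyle\sum_{\rm cyc}C(e_1,e_2)(e_3),\\
-d\varphi(u,v,w,w')&=f^{123}(C(u,v),w,w')+(w\wedge w')(Mu,v)+(w\wedge w')(u,Mv).
\end{align*}
Writing $w\wedge w'=z\hook\vol$, we see that the third line vanishes if and only if
\begin{align*}
C(u,v)(z)&=-\vol(z,Mu,v)-\vol(z,u,Mv)\\
&=\vol(u,v,Mz)-(\tr M)\vol(u,v,z).
\end{align*}
The second line is then $-2\tr M$. Hence the three lines vanish exactly when
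\[
[u,v]_\q=u\cdot v-v\cdot u,\qquad \tr M=0,\qquad C(u,v)=\vol(u,v,M\,\cdot\,).
\]
Assume this. The only other component is $d\varphi(e_1,e_2,e_3,w)$. To it, $b$
contributes $\sum_{\rm cyc}b(e_1,e_2)w(e_3)$, which is an arbitrary linear function
of $w$. So it vanishes for exactly one $b$.

The Jacobi identity for $u,v,w$ says that $L$ is a representation and that
$M[u,v]_\q=u\cdot Mv-v\cdot Mu$. In the Jacobi identity for $e_1,e_2,e_3$, the
terms $\sum_{\rm cyc}C(e_1,[e_2,e_3]_\q)$ and $\sum_{\rm cyc}b(e_1,[e_2,e_3]_\q)$
are zero, because $2$-forms on $\q$ are closed. What remains is
\[
\tr M^2=0,\qquad \tr(MR_z)=0\quad\text{for all }z\in\q,
\]
where $R_zu=u\cdot z$. The last condition is automatic: the first two identities
in~\eqref{adm} give $MR_z=[M,L_z]+R_{Mz}$, and $R_y=L_y-\ad_y$ is traceless for
every $y$.

This proves the first statement. For the converse, $\g(L,M,b)$ is nilpotent by
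Engel's theorem, and the $\Gtwo$ form~\eqref{phi6} is of type~\eqref{phired}.
\end{proof}

It remains to find the admissible pairs. We begin with $\q$ abelian.

\begin{lemma}\label{lem:abelian}
Suppose that $\q$ is abelian and that $\ab$ is its own centralizer in
$\g(L,M,b)$. Then $\g(L,M,b)$ is isomorphic to $\n_{10}$, $\n_{11}$ or $\n_{12}$,
independently of $b$. All three occur.
\end{lemma}
\begin{proof}
By~\eqref{adm} the product is commutative and $u\cdot Mv=Mu\cdot v$. Hence $M$
preserves
\[
I=\{v: \q\cdot v=0\}\qquad\text{and}\qquad I_2=\{v:\q\cdot v\subset I\}.
\]
By Engel's theorem $I\neq0$, and $I_2$ is larger than $I$ unless $I=\q$. A vector
of $I\cap\ker M$ centralizes $\ab$, so $M$ is injective on $I$. Thus $M$ is not
nilpotent, and after rescaling its characteristic polynomial is $T^3-1$. Its only
proper nonzero invariant subspaces are a line $\ell$ and a complementary plane
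$\Pi$. It follows that $I_2=\q$, that is, $\q\cdot\q\subset I$.

Regard $\Pi$ as a complex line on which $M$ is a primitive cube root of unity. Any
nonzero $u_1\in\ell$ and $u_2\in\Pi$ give a basis with
\[
Mu_1=u_1,\qquad Mu_2=u_3,\qquad Mu_3=-u_2-u_3.
\]
There are three cases.
\begin{itemize}
\item[(a)] $I=\q$. The product is zero.
\item[(b)] $I=\Pi$. The product is determined by $u_1\cdot u_1\in\Pi\setminus\{0\}$,
and we can choose $u_2$ so that $u_1\cdot u_1=u_2+u_3$.
\item[(c)] $I=\ell$. The product is $u_1$ times a nonzero symmetric form on $\Pi$
for which $M$ is self-adjoint. These are the forms $\re(cuv)$ with $c\in\C^*$, and
they are all equivalent under complex multiplication. So we may assume
$u_2\cdot u_2=u_1=-u_3\cdot u_3$ and $u_2\cdot u_3=0$.
\end{itemize}
Each of the three does define an admissible pair.

In every case $\q\cdot\q$ lies in a line. Take $\eta\in\q^*$ vanishing on this line,
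and any $\xi\in\q^*$. Replacing each $u\in\q$ with $u+\xi(u)\eta$
preserves~\eqref{br}, except that it adds $(\eta\circ M)\wedge\xi$ to $b$. As
$\eta\circ M$ ranges over a plane, these forms span $\Lambda^2\q^*$. So we may
assume $b=0$.

Normalize $\vol(u_1,u_2,u_3)=1$, and let $w_1,w_2,w_3$ be the dual basis. In
case~(a) the nonzero brackets are
\begin{gather*}
[u_2,u_3]=w_1,\qquad [u_1,u_3]=w_3,\qquad [u_1,u_2]=w_2-w_3,\\
[u_1,w_1]=[u_2,w_3]=X,\qquad [u_3,w_2]=[u_3,w_3]=-X.
\end{gather*}
Case (b) has in addition $[u_1,w_2]=[u_1,w_3]=-w_1$, and case (c) has instead
$[u_2,w_1]=-w_2$ and $[u_3,w_1]=w_3$. The following bases give the structure
constants in~\eqref{list}:
\begin{align*}
&\text{(a)}\quad \n_{12}:\quad (u_3,\ u_2,\ u_1,\ -w_1,\ w_3-w_2,\ w_3,\ X/2);\\
&\text{(b)}\quad \n_{10}:\quad (u_1,\ u_3,\ w_3,\ u_2,\ -w_1,\ w_2-w_3,\ -X);\\
&\text{(c)}\quad \n_{11}:\quad (u_3,\ -2u_2-u_3,\ 2w_1,\ u_1+w_1,\ 2w_3,\ 4w_2-2w_3,\ -2X).
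\qedhere
\end{align*}
\end{proof}

\begin{remark}
In~\cite{CF} these three algebras appear as isolated members of Gong's families:
$1357N$, $1357S$ and $147E_1$, at the parameters $1$, $-3$ and $2$. The lemma gives
the three values a common source, namely that the eigenvalues of $M$ must be
proportional to the cube roots of unity.
\end{remark}

\begin{lemma}\label{lem:heisenberg}
Suppose that $\q$ is the Heisenberg algebra, and that no $4$-dimensional abelian
ideal of $\g=\g(L,M,b)$ contains $\g'$. Then $\g\cong\n_8$ if $\det M=0$, and
$\g\cong\n_9$ otherwise. Both occur.
\end{lemma}
\begin{proof}
Let $z$ span the center of $\q$, so that $u\cdot z=z\cdot u$ for all $u$. We first
show that $L_z=0$. By Engel's theorem there are a plane $P$ and a nonzero $v\in P$
with
\[
\q\cdot\q\subset P,\qquad \q\cdot P\subset\R v,\qquad \q\cdot v=0.
\]
Since $z$ is a commutator, $z\in P$ and $z\cdot P=0$. If $z\in\R v$, then
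$z\cdot\q=\q\cdot z=0$. Otherwise $P=\Span{v,z}$ is abelian, so
$v\cdot P=P\cdot v=0$. Choose $y\notin P$ with $z=[v,y]_\q=v\cdot y$. Then
\[
z\cdot y=v\cdot(y\cdot y)-y\cdot(v\cdot y)=-y\cdot z=-z\cdot y,
\]
so again $L_z=0$.

Put $s=Mz$. From $0=M[u,z]_\q=u\cdot Mz-z\cdot Mu$ we get $\q\cdot s=0$. We claim
that $s\notin\R z$. Otherwise, consider the $3$-dimensional space
\[
\ab_0=\{w\in\q^*:w(z)=0\}\oplus\R X.
\]
By~\eqref{br}, $[\g,\ab]$ and $[z,\q]$ lie in $\ab_0$, and $[z,\ab_0]=0$. Choose
$u,u'\in\q$ with $[u,u']_\q=z$. Then $\R[u,u']+\ab_0$ is abelian, has dimension
four and contains $\g'$, contrary to the hypothesis.

Thus $I=\Span{z,s}$ is a plane with $\q\cdot I=0$, and
$s\cdot u=[s,u]_\q\in\R z$ for all $u$. Put $t=Ms$. For $y\notin I$, the vector
$M[s,y]_\q=s\cdot My-y\cdot t$ is a nonzero multiple of $s$. So $y\cdot t\neq0$,
and therefore $t\notin I$. Hence $z,s,t$ is a basis of $\q$, and $Mt=\mu z$ with
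$\mu=\det M$. Rescale $z$, and with it $s$ and $t$, so that $[s,t]_\q=z$. Then
$s=M[s,t]_\q=-t\cdot t$. Altogether,
\[
s\cdot t=z,\qquad t\cdot t=-s,\qquad Mz=s,\quad Ms=t,\quad Mt=\mu z,
\]
and the other products of basis vectors are zero. Conversely, these formulas
define an admissible pair for every $\mu\in\R$.

Normalize $\vol(t,s,z)=1$, and let $t^*,s^*,z^*$ be the dual basis. The nonzero
brackets are
\begin{gather*}
[s,t]\equiv z-\mu t^*,\qquad [s,z]\equiv s^*,\qquad [z,t]\equiv z^*\pmod X,\\
[t,s^*]=-[s,z^*]=t^*,\qquad [s,t^*]=[z,s^*]=X,\qquad [t,z^*]=\mu X.
\end{gather*}
Set $E_1=s$, $E_2=t$, and
\[
E_3=[E_1,E_2],\quad E_4=[E_1,E_3],\quad E_5=[E_2,E_3],\quad
E_6=[E_1,E_5],\quad E_7=[E_1,E_6].
\]
Then $E_4\equiv s^*$ and $E_5\equiv-z^*$ modulo $X$, while $E_6=t^*$ and $E_7=X$.
Whatever $b$ is, the other nonzero brackets are
\[
[E_2,E_4]=E_6,\qquad [E_3,E_4]=E_7,\qquad [E_2,E_5]=-\mu E_7.
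\]
For $\mu=0$ this is $\n_8$. For $\mu\neq0$, starting from $E_2=-t/\mu$ instead
gives $\n_9$.
\end{proof}

\begin{theorem}[Conti--Fern\'andez]\label{thm:main}
A real nilpotent Lie algebra of dimension seven admits a calibrated
$\Gtwo$-structure if and only if it is isomorphic to one of $\n_1,\dots,\n_{12}$.
These twelve Lie algebras are pairwise non-isomorphic.
\end{theorem}
\begin{proof}
Let $\varphi$ be a calibrated $\Gtwo$ form on $\g$. If $\g$ has an abelian ideal
of dimension at least five, it is one of $\n_1,\dots,\n_7$ by
Lemma~\ref{lem:five} and Theorem~\ref{thm:seven}. Otherwise, by
Lemma~\ref{lem:ideals}, $\g$ has abelian ideals of dimension four, and each is its
own centralizer. Choose one, $\ab$, containing $\g'$ if this is possible. It is not
coassociative: in Lemma~\ref{lem:coass}, (i) is excluded because $\rho$ is
injective, and (ii) by the choice of $\ab$. So Proposition~\ref{prop:model}
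applies. If $\g'\subset\ab$, Lemma~\ref{lem:abelian} gives $\n_{10}$, $\n_{11}$ or
$\n_{12}$. If not, Lemma~\ref{lem:heisenberg} gives $\n_8$ or $\n_9$.

Conversely, $\n_1,\dots,\n_7$ have calibrated forms by Theorem~\ref{thm:seven}. For
each of $\n_8,\dots,\n_{12}$ we have exhibited an admissible pair such that
$\g(L,M,b)$ is that algebra for every $b$. So it has a calibrated form by
Proposition~\ref{prop:model}.

Finally, the terms $\g',[\g,\g'],\dots$ of the lower central series have the
following dimensions:
\[
\begin{array}{ccccccccc}
\n_1&\n_2&\n_3&\n_4,\n_5&\n_6,\n_7&\n_8,\n_9&\n_{10}&\n_{11}&\n_{12}\\ \hline
(0)&(2)&(3)&(3,1)&(4,2)&(5,4,2,1)&(4,2,1)&(4,3,1)&(4,1)
\end{array}
\]
For the three pairs not separated in this way, the centralizer of the next-to-last
nonzero term is $\lie c=\Span{E_2,\dots,E_7}$. We have
$[\lie c,\lie c]=[\g,\g']$ for $\n_4$ but not for $\n_5$. The algebra $\lie c$ is
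abelian for $\n_6$ but not for $\n_7$, and it is $2$-step nilpotent for $\n_8$ but
not for $\n_9$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AS} V.~Apostolov and S.~Salamon, K\"ahler reduction of metrics with
holonomy $G_2$, \emph{Comm. Math. Phys.} 246 (2004), 43--61.
\bibitem{BC} O.~Baues and V.~Cort\'es, Symplectic Lie groups I--III,
arXiv:1307.1629.
\bibitem{Bryant} R.~L.~Bryant, Metrics with exceptional holonomy, \emph{Ann. of
Math.} 126 (1987), 525--576.
\bibitem{CF} D.~Conti and M.~Fern\'andez, Nilmanifolds with a calibrated
$G_2$-structure, \emph{Differential Geom. Appl.} 29 (2011), 493--506;
arXiv:1008.0797.
\bibitem{dBMR} V.~del Barco, A.~Moroianu and A.~Raffero, Purely coclosed
$G_2$-structures on 2-step nilpotent Lie groups, arXiv:2006.15925.
\bibitem{Donaldson} S.~Donaldson, Adiabatic limits of co-associative
Kovalev--Lefschetz fibrations, in \emph{Algebra, Geometry, and Physics in the 21st
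Century}, Progr. Math. 324, Birkh\"auser, 2017.
\bibitem{Fernandez} M.~Fern\'andez, An example of a compact calibrated manifold
associated with the exceptional Lie group $G_2$, \emph{J. Differential Geom.} 26
(1987), 367--370.
\bibitem{FFM} M.~Fern\'andez, A.~Fino and V.~Manero, Laplacian flow of closed
$G_2$-structures inducing nilsolitons, arXiv:1310.1864.
\bibitem{FRS} A.~Fino, A.~Raffero and F.~Salvatore, Closed $G_2$-structures on
unimodular Lie algebras with non-trivial center, arXiv:2103.11628.
\bibitem{Freibert} M.~Freibert, Calibrated and parallel structures on almost
Abelian Lie algebras, preprint, 2013.
\bibitem{FG} D.~Fried and W.~M.~Goldman, Three-dimensional affine crystallographic
groups, \emph{Adv. Math.} 47 (1983), 1--49.
\bibitem{Gong} M.-P.~Gong, \emph{Classification of nilpotent Lie algebras of
dimension 7 (over algebraically closed fields and $\R$)}, Ph.D. thesis, University
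of Waterloo, 1998.
\bibitem{HL} R.~Harvey and H.~B.~Lawson, Calibrated geometries, \emph{Acta Math.}
148 (1982), 47--157.
\bibitem{Joyce} D.~D.~Joyce, Compact Riemannian 7-manifolds with holonomy $G_2$,
I, II, \emph{J. Differential Geom.} 43 (1996), 291--375.
\bibitem{Malcev} A.~I.~Malcev, On a class of homogeneous spaces, \emph{Amer. Math.
Soc. Transl.} 39 (1951).
\bibitem{Nicolini} M.~Nicolini, Laplacian solitons on nilpotent Lie groups,
arXiv:1608.08599.
\end{thebibliography}}

\end{document}
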